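\documentclass[a4paper,11pt]{amsart}

\usepackage[margin=1.2in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amsthm,amssymb,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\let\leq\leqslant
\let\geq\geqslant
\let\setminus\smallsetminus
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calP}{\mathcal{P}}
\DeclareMathOperator{\exc}{exc}

\title[Pollyanna classes that are not strongly Pollyanna]{Hereditary Pollyanna classes\\that are not strongly Pollyanna}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A class of graphs is \emph{Pollyanna} if all its $\chi$-bounded subclasses are polynomially $\chi$-bounded. It is \emph{strongly Pollyanna} if, for some fixed $n$, polynomial $\chi$-boundedness of a hereditary subclass already follows from a bound on the chromatic number of its members with clique number at most $n$. Chudnovsky, Cook, Davies and Oum asked whether these two notions differ. They have so far been separated only by a non-hereditary class, whose hereditary closure is not Pollyanna.

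We construct a hereditary Pollyanna class that is not strongly Pollyanna. More generally, we describe the Pollyanna property by a game, in which the strong property corresponds to a win in one round, and for every $r$ we construct a hereditary class that requires exactly $r$ rounds.

The main tool is a random construction that turns any graph $F$ with an edge into a graph with the same clique number and arbitrarily large chromatic number. If an induced subgraph $H$ of that graph omits some $a$-vertex induced subgraph of $F$, then $H$ and $F$ have a common induced subgraph with chromatic number at least $\chi(H)/(3a)$.
\end{abstract}

\maketitle

\section{Introduction}

In many classes of graphs, the chromatic number can be bounded in terms of the clique number, and it is then natural to ask for a polynomial bound; see \cite{SS20} for a survey. Such a bound does not always exist. However, there are large classes of graphs inside which every bound can be improved to a polynomial one. This paper concerns the question of how much of the original bound is needed for such an improvement.

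All graphs in this paper are finite and simple. The chromatic number and the clique number of a graph $G$ are denoted by $\chi(G)$ and $\omega(G)$, and $[k]$ stands for $\{1,\ldots,k\}$. We say that $G$ \emph{contains} a graph $H$ if it has an induced subgraph isomorphic to $H$, and that it \emph{omits} $H$ otherwise. A class of graphs is \emph{hereditary} if it is closed under this containment. A class is \emph{$\chi$-bounded} if there is a non-decreasing function $f$ such that $\chi(H)\leq f(\omega(H))$ for every graph $H$ contained in a member of the class. It is \emph{polynomially} or \emph{linearly $\chi$-bounded} if $f$ can be chosen polynomial or linear, respectively. We let $\chi^{(n)}(G)$ denote the maximum chromatic number of an induced subgraph of $G$ with clique number at most $n$.

\subsection*{Pollyanna classes}

Esperet \cite{Esp17} conjectured that every $\chi$-bounded class is polynomially $\chi$-bounded. Carbonero, Hompe, Moore and Spirkl \cite{CHMS23} constructed graphs with $\omega\leq 3$, $\chi^{(2)}\leq 4$, and arbitrarily large chromatic number. Bria\'nski, Davies and Walczak \cite{BDW24} extended this construction to disprove the conjecture. In another extension, Gir\~ao et~al.\ \cite{GIP+24} proved that for every graph $F$ with an edge, there are a constant $c_F$ and graphs with clique number $\omega(F)$ and arbitrarily large chromatic number whose induced subgraphs omitting $F$ are all $c_F$-colorable.

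Chudnovsky, Cook, Davies and Oum \cite{CCDO26} initiated the study of classes within which Esperet's conjecture remains true. A class $\calC$ is \emph{Pollyanna} if $\calC\cap\calF$ is polynomially $\chi$-bounded for every $\chi$-bounded class $\calF$. A class is \emph{$n$-good} if it is hereditary and $\chi^{(n)}$ is bounded on it. A class $\calC$ is \emph{$n$-strongly Pollyanna} if $\calC\cap\calF$ is polynomially $\chi$-bounded for every $n$-good class $\calF$, and it is \emph{strongly Pollyanna} if it is $n$-strongly Pollyanna for some $n$. Strongly Pollyanna classes are Pollyanna. All the classes proved to be Pollyanna in \cite{CCDO26} have the stronger property; for example, bull-free graphs are $2$-strongly Pollyanna, and bowtie-free graphs are $3$-strongly Pollyanna. This led to the following question \cite[Problem~10.1]{CCDO26}: is there a Pollyanna class that is not strongly Pollyanna?

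Chen and Lan \cite{CL26} gave an example that exploits the fact that the definitions allow non-hereditary classes. For each $n$, they take from \cite{BDW24} graphs with clique number $n$, bounded $\chi^{(n-1)}$, and unbounded chromatic number. To each of them, they add a disjoint triangle-free graph with chromatic number $n$, called a \emph{tag}. A $\chi$-bounded class can contain only finitely many different tags, which makes the resulting class Pollyanna. In a hereditary class, however, the tags can be deleted. The hereditary closure of their class contains a counterexample to Esperet's conjecture, so it is not Pollyanna. This leaves the question open for hereditary classes, which are the usual setting of $\chi$-boundedness.

\subsection*{Results}

Our first theorem answers the question for hereditary classes.

\begin{theorem}\label{thm:main}
There is a hereditary class\/ $\calC$ with the following properties:
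\begin{enumerate}[label=\textup{(\arabic*)},noitemsep]
\item\label{item:linear} every\/ $\chi$-bounded subclass of\/ $\calC$ is linearly\/ $\chi$-bounded,
\item\label{item:good} for every\/ $n\geq 1$, the class\/ $\calC$ has an\/ $n$-good subclass with clique number at most\/ $n+1$ and unbounded chromatic number.
\end{enumerate}
In particular, $\calC$ is Pollyanna but not strongly Pollyanna.
\end{theorem}

Informally, a class is strongly Pollyanna if we can certify a polynomial bound after querying a single value of the $\chi$-bounding function $f$. One can also allow several queries, each depending on the answers to the previous ones. We call the minimum number of queries that always suffices the \emph{depth} of the class; the precise definition is in Section~\ref{sec:game}. Hereditary classes of finite depth are Pollyanna, and the strongly Pollyanna ones are those of depth at most $1$. It turns out that every additional query gives more classes.

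\begin{theorem}\label{thm:depth}
For every\/ $r\geq 1$, there is a hereditary Pollyanna class of depth exactly\/~$r$.
\end{theorem}

Both theorems rely on the following result. For graphs $F$ and $H$, let $\lambda(F,H)$ denote the maximum chromatic number of a graph contained in both $F$ and $H$.

\begin{theorem}\label{thm:planting}
For every graph\/ $F$ with at least one edge and every positive integer\/ $k$, there is a graph\/ $G$ with\/ $\omega(G)=\omega(F)$ and\/ $\chi(G)\geq k$ that has the following property. If an induced subgraph\/ $H$ of\/ $G$ omits some\/ $a$-vertex induced subgraph of\/ $F$, then
\[\chi(H)\leq a\bigl(\lambda(F,H)+2\bigr).\]
\end{theorem}

Taking $a=|V(F)|$ recovers the theorem of Gir\~ao et~al.\ stated above. What we need, and what that theorem does not provide, is the uniformity of the bound. It depends only on the size of the omitted subgraph and on $\lambda(F,H)$, however large $F$ is. The dependence on $\lambda(F,H)$ is necessary, because $\chi(H)\geq\lambda(F,H)$.

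\subsection*{Methods}

We keep the idea of tags from \cite{CL26} and use Theorem~\ref{thm:planting} to make the tags impossible to delete. If $F$ is the disjoint union of a clique and a list of tags, then an induced subgraph of $G$ that omits any one of these tags has small chromatic number, with a bound that does not depend on the length of the list. This gives Theorem~\ref{thm:main} in Section~\ref{sec:main}.

In Section~\ref{sec:depth}, we iterate the construction, building one graph for every scenario of a game between the player who makes the queries and the player who answers them. The technique of encoding a strategy by putting all its scenarios into one object is also used in the game graphs of Krawczyk and Walczak \cite{KW17}.

Theorem~\ref{thm:planting} is proved in Sections~\ref{sec:sparse} and~\ref{sec:planting}. We place copies of induced subgraphs of $F$ on the edges of a sparse random hypergraph, a method that goes back to Erd\H{o}s and Hajnal \cite{EH66} and Ne\v{s}et\v{r}il and R\"odl \cite{NR76}. We do this at $k$ widely separated densities. Random graphs with many separated scales were used by Pyber, R\"odl and Szemer\'edi \cite{PRS95} and by Janzer, Steiner and Sudakov \cite{JSS24}. Related constructions appear in the recent disproofs of the Erd\H{o}s--Hajnal conjecture on subgraphs of large girth (see \cite{NW26}) and of the El-Zahar--Erd\H{o}s conjecture \cite{LM26}. Our proofs use no outside results other than standard probabilistic inequalities.

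\subsection*{Problems}

We do not know whether every hereditary Pollyanna class has finite depth. Each iteration of Theorem~\ref{thm:planting} loses a constant factor, so our proof gives no bound for the union of the classes from Theorem~\ref{thm:depth}. It would also be interesting to know whether a class defined by finitely many forbidden induced subgraphs can be Pollyanna without being strongly Pollyanna.

\section{The Pollyanna game}\label{sec:game}

For a hereditary class $\calC$ and positive integers $n$ and $c$, let
\[\calC[n,c]=\{G\in\calC\colon\chi^{(n)}(G)\leq c\}.\]
This class is again hereditary. The \emph{Pollyanna game} on $\calC$ has two players, Prover and Adversary. A position is a hereditary class, and the initial position is $\calC$. In a round starting from a position $\calC'$, Prover names a positive integer $n$, Adversary answers with a positive integer $c$, and the position becomes $\calC'[n,c]$. Prover wins as soon as the position is polynomially $\chi$-bounded, and Adversary wins if this never happens. The \emph{depth} of $\calC$ is the minimum $r\geq 0$ such that Prover has a strategy to win within $r$ rounds. It is infinite if there is no such $r$.

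\begin{lemma}\label{lem:game}
Let\/ $\calC$ be a hereditary class.
\begin{enumerate}[label=\textup{(\roman*)},noitemsep]
\item $\calC$ is strongly Pollyanna if and only if it has depth at most\/ $1$.
\item $\calC$ is Pollyanna if and only if Prover has a winning strategy in the game on\/ $\calC$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every class $\calC[n,c]$ is $n$-good, and every $n$-good class $\calF$ satisfies $\calC\cap\calF\subseteq\calC[n,c]$ for some $c$. Hence $\calC$ is $n$-strongly Pollyanna if and only if $\calC[n,c]$ is polynomially $\chi$-bounded for every $c$. This proves (i).

Suppose that Prover has a winning strategy, and let $\calF$ be a class that is $\chi$-bounded by a function $f$ with positive integer values. Let Adversary answer every query $n$ with $f(n)$. Then all positions include $\calC\cap\calF$, and one of them is polynomially $\chi$-bounded. Hence $\calC$ is Pollyanna.

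Now suppose that Prover has no winning strategy. In particular, when Prover names $n$ in the $n$th round for every $n$, there are answers $c_1,c_2,\ldots$ for which no position is polynomially $\chi$-bounded. For every $k$, choose a graph $G_k$ with $\chi(G_k)>k\,\omega(G_k)^k$ from the position reached after $k$ rounds. For every $n$, all but finitely many of these graphs satisfy $\chi^{(n)}(G_k)\leq c_n$. Therefore, they form a subclass of $\calC$ that is $\chi$-bounded but not polynomially $\chi$-bounded. Hence $\calC$ is not Pollyanna.
\end{proof}

\section{Coloring sparse unions of graphs}\label{sec:sparse}

Let $\calP$ be a finite family of finite sets, with repetitions allowed. The \emph{excess} of a set $U$ with respect to $\calP$ is
\[\exc_{\calP}(U)=\sum_{P\in\calP}\max\{|P\cap U|-1,\,0\}.\]
The next lemma shows that gluing graphs along a family with small excess barely increases the chromatic number. It is important that the sizes of the graphs play no role.

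\begin{lemma}\label{lem:sparse}
Let\/ $\lambda$ be a positive integer, $H$ be a graph, and\/ $\calP$ be a family of subsets of\/ $V(H)$ such that
\begin{itemize}[noitemsep]
\item every edge of\/ $H$ has both ends in some member of\/ $\calP$,
\item $\chi(H[P])\leq\lambda$ for every\/ $P\in\calP$,
\item $\exc_{\calP}(U)<\frac{7}{6}|U|$ for every non-empty\/ $U\subseteq V(H)$.
\end{itemize}
Then\/ $\chi(H)\leq\lambda+2$.
\end{lemma}

\begin{proof}
Consider a counterexample with the fewest vertices. The assumptions are preserved when we delete vertices from $H$ and from the members of $\calP$. Hence every proper induced subgraph of $H$ is $(\lambda+2)$-colorable, and $H$ has minimum degree at least $\lambda+2\geq 3$. Discard the members of $\calP$ with fewer than two vertices. Let $U$ be the set of vertices that belong to at least two of the remaining members.

We claim that every $P\in\calP$ with $P\not\subseteq U$ satisfies $|P\cap U|\geq 3$. Otherwise, color $H-(P\setminus U)$ properly with $\lambda+2$ colors. At least $\lambda$ colors are not used on $P\cap U$. All neighbors of the vertices in $P\setminus U$ belong to $P$, so we can use these $\lambda$ colors on $P\setminus U$ to obtain a proper coloring of $H$. This contradiction proves the claim.

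It follows that $U\neq\emptyset$ and that every $P\in\calP$ satisfies $|P\cap U|\geq 2$, with equality only if $|P|=2$. We have
\[\exc_{\calP}(U)=\sum_{v\in U}\;\sum_{P\in\calP\colon v\in P}\Bigl(1-\frac{1}{|P\cap U|}\Bigr).\]
Every inner sum has at least two terms, and every term is at least $\frac12$. If $v$ belongs to some $P$ with $|P\cap U|\geq 3$, then the inner sum for $v$ is at least $\frac23+\frac12=\frac76$. Otherwise, all members of $\calP$ that contain $v$ are pairs. There are at least three of them, as $v$ has degree at least $3$, so the inner sum is at least $\frac32$. We conclude that $\exc_{\calP}(U)\geq\frac76|U|$, which is a contradiction.
\end{proof}

\section{Planting copies of a graph at random}\label{sec:planting}

In this section, we prove Theorem~\ref{thm:planting}. Fix a graph $F$ with at least one edge, and let $h=|V(F)|$. By increasing $k$, we can assume that $k\geq h$.

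The vertex set $V$ of the graph to be constructed is the union of disjoint sets $V_1,\ldots,V_k$ of a common size $N$. For $t\in[k]$, a \emph{$t$-placement} is an injective mapping $p\colon A\to V_1\cup\cdots\cup V_t$ such that $A\subseteq V(F)$, $|A|\geq 2$, and the image of $p$ has at most one vertex in each $V_i$. We will choose a family $\calP_t$ of $t$-placements for every $t\in[k]$; the family $\calP_1$ is necessarily empty. Members of these families are called \emph{pieces}, and members of different families are always considered distinct. The family of all pieces is denoted by $\calP$. When we treat a piece as a set of vertices, we mean its image.

A \emph{short cycle} is a configuration of one of the following two kinds:
\begin{itemize}[noitemsep]
\item two distinct vertices and two distinct pieces that contain both of them,
\item three distinct vertices $x,y,z$ and three distinct pieces that contain $\{x,y\}$, $\{y,z\}$, and $\{z,x\}$, respectively.
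\end{itemize}

\begin{lemma}\label{lem:random}
There are numbers\/ $0<\delta_0\leq\delta_1\leq\cdots\leq\delta_k=1/k$, a positive integer\/ $N$, and families\/ $\calP_1,\ldots,\calP_k$ as above with the following properties.
\begin{enumerate}[label=\textup{(P\arabic*)}]
\item\label{item:rich} Let\/ $t\in[k]$, let\/ $A\subseteq V(F)$ with\/ $|A|\geq 2$, and let\/ $\phi\colon A\to[t]$ be injective. For any sets\/ $X_v\subseteq V_{\phi(v)}$ with\/ $|X_v|\geq\delta_tN$, where\/ $v\in A$, there is a piece\/ $p\in\calP_t$ with domain\/ $A$ such that\/ $p(v)\in X_v$ for all\/ $v\in A$.
\item\label{item:girth} There are no short cycles.
\item\label{item:excess} Let\/ $Z_1,\ldots,Z_k\subseteq V$ satisfy\/ $|Z_t|\leq k\delta_{t-1}N$ for all\/ $t\in[k]$. Let\/ $U\subseteq V$ be a non-empty set such that for all\/ $t\in[k]$, every piece in\/ $\calP_t$ has at most one vertex in\/ $U\setminus Z_t$. Then\/ $\exc_{\calP}(U)<\frac76|U|$.
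\end{enumerate}
\end{lemma}

\begin{proof}
Starting from $\delta_k=1/k$, we define the following numbers for $t=k,k-1,\ldots,1$, in this order:
\begin{align*}
D_t&=8h\,\delta_t^{-h},&
B_t&=(k+1)^h(D_t+\cdots+D_k),\\
\varepsilon_t&=\bigl((4k+1)\,k\,e^{B_t+1}\bigr)^{-12},&
\delta_{t-1}&=\min\Bigl\{\delta_t,\;\frac1k\Bigl(\frac{\varepsilon_t}{40k^2B_t}\Bigr)^{2}\Bigr\}.
\end{align*}
None of them depends on $N$, which we take sufficiently large. For every $t\in[k]$, we put each $t$-placement with domain $A$ into $\calP_t$ with probability $D_tN^{1-|A|}$. All these choices are independent.

There are at most $(k+1)^h$ ways to choose a set $A\subseteq V(F)$ and to assign its elements to the sets $V_1,\ldots,V_k$. For each of them, at most $N^{|A|-|X|}$ placements contain a given non-empty set $X\subseteq V$. Therefore,
\begin{equation}\label{eq:codegree}
\mathbb{E}\bigl(\text{number of pieces in $\calP_t,\ldots,\calP_k$ that contain $X$}\bigr)\leq B_tN^{1-|X|}.
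\end{equation}

Let $d_t(x)$ denote the number of pieces in $\calP_t$ that contain a vertex $x$. We show that with positive probability, the following four statements hold simultaneously:
\begin{enumerate}[label=\textup{(\alph*)},noitemsep]
\item\label{item:a} in every instance of \ref{item:rich}, there are more than $N$ suitable pieces,
\item\label{item:b} there are at most $N$ short cycles,
\item\label{item:c} $\sum_{x\in V}d_t(x)^2\leq 8k^2B_t^2N$ for every $t\in[k]$,
\item\label{item:d} for every $t\in[k]$ and every $U\subseteq V$ with $1\leq|U|\leq\varepsilon_tN$, the pieces in $\calP_t,\ldots,\calP_k$ contribute less than $\frac{13}{12}|U|$ to $\exc_{\calP}(U)$.
\end{enumerate}

In a fixed instance of \ref{item:rich}, the number of suitable pieces is binomial with mean at least $\delta_t^hD_tN=8hN$. By Chernoff's inequality, it is at most half of its mean with probability at most $e^{-hN}$. There are at most $k(k+1)^h2^{hN}$ instances, so the probability that \ref{item:a} fails tends to $0$ as $N\to\infty$.

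By \eqref{eq:codegree} and independence, the expected number of short cycles is at most
\[(kN)^2(B_1/N)^2+(kN)^3(B_1/N)^3=(kB_1)^2+(kB_1)^3.\]
By Markov's inequality, the probability that \ref{item:b} fails tends to $0$ as well.

Each $d_t(x)$ is a sum of independent indicator variables, and its mean is at most $B_t$, by \eqref{eq:codegree}. Hence $\mathbb{E}\,d_t(x)^2\leq B_t+B_t^2\leq 2B_t^2$, and the sum in \ref{item:c} has mean at most $2kB_t^2N$. By Markov's inequality and the union bound over $t$, the probability that \ref{item:c} fails is at most $\frac14$.

For \ref{item:d}, fix $t$ and a set $U$ of size $u$ with $1\leq u\leq\varepsilon_tN$. Let $Y$ be the contribution in question, and let $z=N/u$, so that $z\geq 1/\varepsilon_t>1$. A placement that has $j\geq 2$ vertices in $U$ and is chosen with probability $\pi$ contributes a factor of $1+\pi(z^{j-1}-1)\leq\exp(\pi z^{j-1})$ to $\mathbb{E}\,z^Y$. The other placements contribute a factor of $1$. Grouping the placements by their intersection with $U$ and using \eqref{eq:codegree}, we obtain
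\[\mathbb{E}\,z^Y\leq\exp\biggl(\sum_{j\geq 2}\binom{u}{j}B_tN^{1-j}z^{j-1}\biggr)\leq\exp\biggl(B_tu\sum_{j\geq 2}\frac{1}{j!}\biggr)\leq e^{B_tu}.\]
Thus $Y\geq\frac{13}{12}u$ with probability at most $e^{B_tu}z^{-13u/12}$. There are at most $(ekz)^u$ subsets of $V$ of size $u$. Hence the probability that one of them violates \ref{item:d} for this $t$ is at most
\[\bigl(k\,e^{B_t+1}z^{-1/12}\bigr)^u\leq\bigl(k\,e^{B_t+1}\varepsilon_t^{1/12}\bigr)^u=(4k+1)^{-u}.\]
Summing over $u\geq 1$ and $t\in[k]$, we see that \ref{item:d} fails with probability at most $\frac14$.

Consequently, for $N$ large enough, there is an outcome satisfying \ref{item:a}--\ref{item:d}. Fix such an outcome, and delete one piece from every short cycle. This ensures \ref{item:girth} and preserves \ref{item:c} and \ref{item:d}. At most $N$ pieces are deleted, by \ref{item:b}, so \ref{item:rich} follows from \ref{item:a}.

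It remains to verify \ref{item:excess}. Let $m$ be the least index in $[k]$ with $|U|\leq\varepsilon_mN$, or let $m=k+1$ if there is no such index. By \ref{item:d}, the families $\calP_t$ with $t\geq m$ together contribute less than $\frac{13}{12}|U|$ to $\exc_{\calP}(U)$. Now let $t<m$, so that $\varepsilon_tN<|U|$. A piece $P\in\calP_t$ has at most one vertex in $U\setminus Z_t$, so it contributes at most $|P\cap Z_t|$. By the Cauchy--Schwarz inequality, \ref{item:c}, and the choice of $\delta_{t-1}$, the whole family $\calP_t$ contributes at most
\[\sum_{x\in Z_t}d_t(x)\leq\sqrt{|Z_t|\cdot 8k^2B_t^2N}\leq 3kB_tN\sqrt{k\delta_{t-1}}\leq\frac{3\varepsilon_tN}{40k}<\frac{|U|}{12k}.\]
There are at most $k$ indices $t<m$, and thus $\exc_{\calP}(U)<\frac{13}{12}|U|+\frac{1}{12}|U|=\frac76|U|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:planting}]
Take the pieces given by Lemma~\ref{lem:random}. Let $G$ be the graph on $V$ whose edges are the pairs $p(v)p(w)$, where $p$ is a piece and $vw$ is an edge of $F$ with both ends in the domain of $p$.

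By \ref{item:girth}, no two pieces share two vertices. Hence every piece with domain $A$ induces a copy of $F[A]$ in $G$. If $xy$ is an edge within a piece $P$, then every common neighbor $z$ of $x$ and $y$ belongs to $P$, as otherwise $P$ and the pieces containing $yz$ and $zx$ would give a short cycle. Hence every clique of size at least $2$ lies within one piece, and $\omega(G)\leq\omega(F)$. By \ref{item:rich} with $t=k$ and $A=V(F)$, the graph $G$ contains $F$. Therefore, $\omega(G)=\omega(F)$.

Suppose that $V$ is colored with fewer than $k$ colors. In each $V_i$, choose a color that occurs at least $N/k=\delta_kN$ times. The same color is chosen for two different sets $V_i$. By \ref{item:rich} with $t=k$ and with $A$ being an edge of $F$, there is a monochromatic edge. This shows that $\chi(G)\geq k$.

Now let $H=G[S]$ omit $F[A]$, where $A\subseteq V(F)$ and $|A|=a$. We can assume that $S\neq\emptyset$, so that $a\geq 2$ and $\lambda(F,H)\geq 1$. For $i,t\in[k]$, call the index $i$ \emph{active at time $t$} if
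\[i\leq t\qquad\text{and}\qquad|S\cap V_i|\geq\delta_{t-1}N.\]
We make two observations.
\begin{enumerate}[label=\textup{(\roman*)},noitemsep]
\item\label{item:few} At most $a$ indices are active at any time $t$.
\item\label{item:interval} If $i$ is active at time $t$, then it is active at every time $t'$ with $i\leq t'\leq t$.
\end{enumerate}
If \ref{item:few} failed, then $a$ of the active indices would belong to $[t-1]$, and \ref{item:rich} applied with $t-1$ in place of $t$ would give a copy of $F[A]$ in $H$. Observation \ref{item:interval} follows from $\delta_{t'-1}\leq\delta_{t-1}$.

We assign labels from $[a]$ to the indices $1,\ldots,k$, in this order. If $j$ is active at time $j$, then it receives a label different from the labels of the other indices active at that time, which is possible by \ref{item:few}. Otherwise, $j$ receives an arbitrary label. If two indices $i<j$ are active at the same time, then both are active at time $j$, by \ref{item:interval}, so their labels differ.

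Fix a label, and let $S'$ be the union of the sets $S\cap V_i$ over all indices $i$ with this label. For $t\in[k]$, let $Z_t$ be the union of the sets $S\cap V_i$ over all $i\leq t$ that are not active at time $t$. Then $|Z_t|\leq k\delta_{t-1}N$. A piece in $\calP_t$ lies in $V_1\cup\cdots\cup V_t$ and has at most one vertex in each $V_i$. Moreover, at most one index with the fixed label is active at time $t$. Hence every piece in $\calP_t$ has at most one vertex in $S'\setminus Z_t$. It follows from \ref{item:excess} that $\exc_{\calP}(U)<\frac76|U|$ for every non-empty $U\subseteq S'$.

For every piece $P$, the graph $G[P\cap S']$ is contained in both $F$ and $H$. Therefore, Lemma~\ref{lem:sparse} applied to $G[S']$ and the sets $P\cap S'$ yields $\chi(G[S'])\leq\lambda(F,H)+2$. Using separate colors for the $a$ labels, we obtain $\chi(H)\leq a(\lambda(F,H)+2)$.
\end{proof}

\section{A Pollyanna class that is not strongly Pollyanna}\label{sec:main}

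For every $c\geq 1$, fix a triangle-free graph $T_c$ with $\chi(T_c)\geq c$, for instance, one given by Theorem~\ref{thm:planting} for $F=K_2$. These graphs are the tags.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $n\geq 1$, let $F_n$ be the disjoint union of $K_{n+1}$ and $T_1,\ldots,T_n$. Thus $\omega(F_n)=n+1$. For $k\geq 1$, let $G_{n,k}$ be a graph given by Theorem~\ref{thm:planting} for $F_n$ and $k$. Let $\calC_n$ be the class of graphs contained in $G_{n,k}$ for some $k$, and let $\calC=\bigcup_{n\geq 1}\calC_n$. All these classes are hereditary.

The class $\calC_n$ has clique number at most $n+1$ and unbounded chromatic number. A graph $H\in\calC_n$ with $\omega(H)\leq n$ omits the induced subgraph $K_{n+1}$ of $F_n$, so $\chi(H)\leq(n+1)(\chi(F_n)+2)$. Hence $\calC_n$ is $n$-good, which proves \ref{item:good}.

To prove \ref{item:linear}, consider a subclass of $\calC$ that is $\chi$-bounded by a non-decreasing function $f$ with positive integer values, and let $c=f(2)+1$. Let $H$ be a graph contained in a member of this subclass, and choose $n$ with $H\in\calC_n$. If $n<c$, then $\omega(H)\leq c$, so $\chi(H)\leq f(c)$. Now suppose that $n\geq c$. Then $F_n$ contains $T_c$, while $H$ omits $T_c$, because $\chi(T_c)>f(2)$. Every graph contained in both $F_n$ and $H$ is the disjoint union of a clique and a triangle-free graph, so $\lambda(F_n,H)\leq\max\{\omega(H),f(2)\}$. Theorem~\ref{thm:planting} gives
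\[\chi(H)\leq|V(T_c)|\cdot\bigl(\omega(H)+f(2)+2\bigr).\]
Neither of the two bounds depends on $n$, so the subclass is linearly $\chi$-bounded.
\end{proof}

\section{Pollyanna classes of every finite depth}\label{sec:depth}

The proof above uses two values of $f$, namely $f(2)$ and $f(f(2)+1)$. To force more queries, we use the graphs produced by Theorem~\ref{thm:planting} as tags in further applications of the same theorem.

A \emph{scenario} of \emph{length} $\ell\geq 1$ is a sequence $s=(n_1,\ldots,n_\ell)$ of positive integers. Let
\[w(s)=\max\{2,n_1,\ldots,n_{\ell-1}\}.\]
A scenario $s'$ \emph{precedes} $s$ if $s'=(n_1,\ldots,n_{i-1},c)$ for some $i\in[\ell-1]$ and $c\in[n_i]$. There are finitely many such scenarios $s'$, they are shorter than $s$, and they satisfy $w(s')\leq w(s)$.

We define graphs $F_s$ and $G_s$ by induction on the length of $s$. Let $F_s$ be the disjoint union of $K_{w(s)}$ and the graphs $G_{s'}$ for all $s'$ preceding $s$. Let $G_s$ be a graph given by Theorem~\ref{thm:planting} for $F=F_s$ and $k=n_\ell$. By induction,
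\begin{equation}\label{eq:scenario}
\omega(G_s)=w(s)\qquad\text{and}\qquad\chi(G_s)\geq n_\ell.
\end{equation}
For $r\geq 1$, let $\calG_r$ be the hereditary class of graphs contained in $G_s$ for some scenario $s$ of length at most $r$. The strategies of both players in the game on $\calG_r$ rely on the following observation.

\begin{lemma}\label{lem:descent}
Let\/ $H$ be a non-empty graph contained in\/ $G_s$ that omits some induced subgraph of\/ $F_s$ with at most\/ $a$ vertices. Then\/ $\chi(H)\leq 3a\,\chi(H')$ for some non-empty induced subgraph\/ $H'$ of\/ $H$ that is complete or is contained in\/ $G_{s'}$ for some\/ $s'$ preceding\/~$s$.
\end{lemma}

\begin{proof}
Choose a connected induced subgraph $H'$ of $H$ that is contained in $F_s$ and satisfies $\chi(H')=\lambda(F_s,H)\geq 1$. Being connected, $H'$ is contained in $K_{w(s)}$ or in one of the graphs $G_{s'}$ with $s'$ preceding $s$. By Theorem~\ref{thm:planting}, we have $\chi(H)\leq a(\chi(H')+2)\leq 3a\,\chi(H')$.
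\end{proof}

\begin{lemma}\label{lem:prover}
Prover has a strategy to win the game on\/ $\calG_r$ within\/ $r$ rounds.
\end{lemma}

\begin{proof}
Let $m_0=2$. In round $j$, Prover names $m_{j-1}$, receives an answer $c_j$, and sets $m_j=\max\{m_{j-1},c_j+1\}$. Let $\calG'$ be the position after $r$ rounds. Every $H\in\calG'$ satisfies
\begin{equation}\label{eq:answers}
\chi^{(m_{j-1})}(H)<m_j\qquad\text{for all }j\in[r].
\end{equation}
Let $a$ be the maximum number of vertices of $G_{s'}$ over the finitely many scenarios $s'$ with length at most $r$ and all entries at most $m_r$. We prove the following by induction on $\ell\in[r]$: if a non-empty graph $H\in\calG'$ is contained in $G_s$ for a scenario $s=(n_1,\ldots,n_\ell)$, then
\[\chi(H)\leq(3a)^{\ell-1}m_r\,\omega(H).\]
This will show that $\calG'$ is linearly $\chi$-bounded.

First, suppose that $n_i\leq m_i$ for all $i\in[\ell-1]$. This covers the base case $\ell=1$. Then $\omega(H)\leq w(s)\leq m_{\ell-1}$, and \eqref{eq:answers} gives $\chi(H)<m_\ell\leq m_r$.

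Otherwise, let $i\in[\ell-1]$ be minimum with $n_i>m_i$, and let $s^*=(n_1,\ldots,n_{i-1},m_i)$. The scenario $s^*$ precedes $s$, and its entries are at most $m_r$. Hence $G_{s^*}$ is an induced subgraph of $F_s$ with at most $a$ vertices. By \eqref{eq:scenario} and the minimality of $i$, we have $\omega(G_{s^*})\leq m_{i-1}$ and $\chi(G_{s^*})\geq m_i$. Thus $H$ omits $G_{s^*}$, by \eqref{eq:answers}.

Let $H'$ be the graph given by Lemma~\ref{lem:descent}. It belongs to $\calG'$, because $\calG'$ is hereditary. If $H'$ is complete, then $\chi(H')\leq\omega(H)$. If not, then $H'$ is contained in $G_{s'}$ for a scenario $s'$ shorter than $s$, and the induction hypothesis applies to it. In both cases, $\chi(H')\leq(3a)^{\ell-2}m_r\,\omega(H)$, and the claimed bound follows from $\chi(H)\leq 3a\,\chi(H')$.
\end{proof}

\begin{lemma}\label{lem:adversary}
In the game on\/ $\calG_r$, Adversary has a strategy to ensure that the position after\/ $r-1$ rounds is not\/ $\chi$-bounded.
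\end{lemma}

\begin{proof}
Adversary chooses numbers $n_1,\ldots,n_{r-1}$, one in each round, and maintains the following invariant: after $j$ rounds, the position includes $G_s$ for every scenario $s$ of length at most $r$ that begins with $n_1,\ldots,n_j$. The invariant holds for $j=0$.

Suppose that Prover names $n$ in round $j\leq r-1$. Adversary sets $n_j=n+1$. Call a scenario \emph{early} if it has the form $(n_1,\ldots,n_{i-1},c)$ with $i\in[j]$ and $c\in[n_i]$. There are finitely many early scenarios, so there is an integer $b\geq n$ such that $\chi(G_{s'})\leq b$ for every early scenario $s'$. We claim that
\begin{equation}\label{eq:future}
\chi^{(n)}(G_s)\leq(3n+3)^{\ell-j}\,b
\end{equation}
for every scenario $s$ of length $\ell\geq j$ that begins with $n_1,\ldots,n_j$.

We prove \eqref{eq:future} by induction on $\ell$. If $\ell=j$, then $s$ is early, and \eqref{eq:future} holds by the choice of $b$. Let $\ell>j$, and let $H$ be a non-empty induced subgraph of $G_s$ with $\omega(H)\leq n$. Since $w(s)\geq n_j=n+1$, the graph $F_s$ contains $K_{n+1}$, which $H$ omits. Lemma~\ref{lem:descent} gives an induced subgraph $H'$ of $H$ with $\chi(H)\leq(3n+3)\chi(H')$. If $H'$ is complete, then $\chi(H')\leq n\leq b$. Otherwise, $H'$ is contained in $G_{s'}$ for some $s'$ preceding $s$. If $s'$ has length at most $j$, then it is early, and again $\chi(H')\leq b$. If $s'$ has length greater than $j$, then it begins with $n_1,\ldots,n_j$ and is shorter than $s$. Since $\omega(H')\leq n$, the induction hypothesis then gives $\chi(H')\leq(3n+3)^{\ell-1-j}b$. This proves \eqref{eq:future}.

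Adversary answers with $(3n+3)^rb$, which preserves the invariant, by \eqref{eq:future}. After $r-1$ rounds, the position includes the graphs $G_{(n_1,\ldots,n_{r-1},k)}$ for all $k\geq 1$. By \eqref{eq:scenario}, these graphs have a common clique number and unbounded chromatic number.
\end{proof}

By Lemmas~\ref{lem:prover} and~\ref{lem:adversary}, the class $\calG_r$ has depth exactly $r$, and by Lemma~\ref{lem:game}, it is Pollyanna. This completes the proof of Theorem~\ref{thm:depth}.

\end{document}
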